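# Sections and divisors of elliptic fibrations from their singular fibers

Claude

*Autonomous unpublished manuscript*

Miranda [Mi] and Grassi [G] construct equidimensional models of elliptic threefolds in order to carry Kodaira's analysis of elliptic surfaces to higher dimension. Szydlo [Sz] extends Miranda's construction to bases of any dimension. On such a model every fiber is a curve. We ask how much of the global geometry can be read off from these curves.

For surfaces the fibers determine neither the sections nor the Picard number. The same is true for threefolds: the Mordell–Weil rank of $y^2=x^3+g$, with $g$ a six-cuspidal plane sextic, depends on whether the cusps lie on a conic ([HK], [CL]). We show that this dependence on position disappears in dimension four and higher, once the Hodge bundle is ample.

Let $B$ be a smooth complex projective variety of dimension $d$, with function field $K$. Let $E$ be an elliptic curve over $K$, and $p:W\to B$ a Weierstrass model of $E$ with fundamental (Hodge) line bundle $L$. Local rational sections, modulo the sections that stay in the smooth locus of $p$, form a sheaf $\Phi$. It generalizes Néron's groups of components and is supported under the singular locus of $W$.

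**Theorem A** (3.3). *If $L$ is ample and $d\ge3$, then, whatever the singularities of $W$, the Mordell–Weil and Tate–Shafarevich groups are*
$$E(K)\cong H^0_{\text{ét}}(B,\Phi),\qquad \operatorname{Sha}_B(E)\cong H^1_{\text{ét}}(B,\Phi)_{\rm tors}.$$

For equidimensional models the statement becomes a finite problem in linear algebra. Let $\pi:X\to B$ be a flat genus one fibration, with $X$ smooth and projective and with no multiple fiber, and put $L=\pi_*\omega_{X/B}$. A *weighting* assigns an integer to each component of each fiber, additively under specialization. Every divisor defines one.

**Theorem B** (4.3, 4.6). *Let $d\ge3$.*

*(1) If $L$ is ample, and either $\pi$ has a rational section or $\operatorname{Br}(B)=0$, then $\operatorname{Pic}X/\pi^*\operatorname{Pic}B$ is the group of all weightings.*

*(2) If $L$ is big and $\pi$ has a rational section, then $\operatorname{Pic}X/\pi^*\operatorname{Pic}B$ embeds in the group of weightings. Every weighting agrees with that of a divisor over the complement of the augmented base locus of $L$.*

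In case (1) the fibers therefore determine the relative Picard number and the least degree of a multisection. Both results come from a vanishing theorem for $R^1p_*\mathbb Z$, proved in §2. We add a free constant term to the Weierstrass equation. This makes the total space smooth and its cohomology trivial, and exhibits $B$ as a hyperplane section.

Theorem A is deduced in §3 and Theorem B in §4. In §5 we return to threefolds and compute exactly the contribution of the base locus. We do not compute it for $d\geq3$.

Several ingredients are known. For $B=\mathbb P^d$ the vanishing theorem is essentially the Lefschetz theorem for a hypersurface in weighted projective space, the point of view of [HK]. Lefschetz properties of the Hodge numbers of elliptic Calabi–Yau varieties are studied in [CF]. The Lefschetz theorem for a neighborhood of a hyperplane is due to Deligne and to Goresky and MacPherson [GM, II.1.2]; we use its sheaf-theoretic proof, as in [Bo]. The description of $\operatorname{Sha}$ is that of Dolgachev and Gross [DG], and the dimension bounds parallel those of the Grothendieck–Lefschetz theorem. Morrison and Taylor [MT] conjectured, for Calabi–Yau threefolds, that curves in fibers *generate* the relevant lattice, as in (4.3.1) below. Theorem B concerns the *relations* among these curves, and is false for threefolds (4.5).

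## §1. Preliminary facts

**(1.1)** Cohomology is taken in the classical topology unless marked étale. A Weierstrass model $p:W\to B$ is given by
$$y^2=x^3+fx+g,\qquad f\in H^0(B,L^4),\quad g\in H^0(B,L^6),\quad 4f^3+27g^2\not\equiv0 .$$
It is not assumed to be minimal. We write $\Sigma$ for the discriminant locus and $Z=\{f=g=0\}$ for the locus of cuspidal fibers.

One has $R^1p_*\mathcal O_W=L^{-1}$ and $\omega_W=p^*(\omega_B\otimes L)$. The smooth locus $W^{\rm sm}$ of $p$ is the group scheme $\operatorname{Pic}^0_{W/B}$, and it acts on $W$ (see [N]). We denote by $\mathcal J$ its sheaf of sections, in the classical or the étale topology.

**(1.2)** Throughout, $A$ is one of $\mathbb Z$, $\mathbb Q$, $\mathbb Z/n$. Put $\mathcal H_A=R^1p_*A=\mathcal H_{\mathbb Z}\otimes A$. Its stalk is $A^2$, $A$ or $0$ according as the fiber is smooth, nodal or cuspidal. Each stalk injects into the stalks at nearby smooth fibers. Hence a section over a connected open set that vanishes at one point vanishes identically.

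The exponential and Kummer sequences are
$$0\to\mathcal H_{\mathbb Z}\to L^{-1}\to\mathcal J\to0, \tag{1.2.1}$$
$$0\to\mathcal H_{\mathbb Z/n}\to\mathcal J\xrightarrow{\,n\,}\mathcal J\to0 . \tag{1.2.2}$$
The second is also exact in the étale topology, and $\mathcal H_{\mathbb Z/n}$ has the same cohomology in both topologies.

**Lemma 1.3.** *For a Weierstrass model over any smooth variety,*
$$Rp_*A\cong A\oplus\mathcal H_A[-1]\oplus A[-2].$$
*The outer summands are generated by $1$ and by the class of the zero section.*

*Proof.* The fibers are integral, so these two classes define a morphism $A\oplus A[-2]\to Rp_*A$ with cone $\mathcal H_A[-1]$. Restriction to the zero section and integration along the fibers define a morphism in the other direction. The composite is triangular with the identity on the diagonal. ∎

**(1.4)** Let $\mathbf B(L)\subset\mathbf B_+(L)$ be the stable and the augmented base locus [ELMNP]. If $L$ is big, then for a suitable $m$ the system $|L^{6m}|$ has base locus $\mathbf B(L)$ and embeds $B\setminus\mathbf B_+(L)$.

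A morphism from a variety of dimension $n$ is *semismall* if, for each $e$, the points with $e$-dimensional fiber form a set of dimension at most $n-2e$. Following [dCM], $L$ is *lef* if a multiple of $L$ is globally generated and defines a semismall morphism. Ample bundles are lef, and lef bundles are nef and big.

**(1.5)** We use three standard facts, together with Verdier duality (see [Di]).

(1.5.1) *Artin vanishing.* If $\mathcal F$ is a constructible sheaf on an affine variety, then $H^i(\mathcal F)=0$ for $i>\dim\operatorname{Supp}\mathcal F$.

(1.5.2) The cohomology of a compact subset is the direct limit of the cohomology of its neighborhoods.

(1.5.3) Let $Y$ be a complex manifold and $S$ a nowhere dense closed analytic subset. The kernel of $H^2(Y,A)\to H^2(Y\setminus S,A)$ consists of the classes of divisors supported on $S$ with coefficients in $A$. The group $H^3(Y,Y\setminus S;\mathbb Z)$ is torsion free, because by duality it embeds in $H^1(S^\circ,\mathbb Z)$, where $S^\circ$ is the smooth part of $S$ of codimension one.

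## §2. Thickening: a vanishing theorem

This section is devoted to the following result.

**Theorem 2.1.** *Let $W\to B$ be any Weierstrass model.*

(2.1.1) *If $L$ is lef, then $H^i(B,\mathcal H_A)=0$ for $i<d$. Equivalently, $H^k(W,A)=H^k(B,A)\oplus H^{k-2}(B,A)$ for $k\le d$.*

(2.1.2) *If $L$ is big and $i<d$, every class in $H^i(B,\mathcal H_A)$ vanishes on $B\setminus\mathbf B_+(L)$.*

(2.1.3) *If $L$ is big and $d\ge2$, every class in $H^1(B,\mathcal H_A)$ vanishes on $B\setminus\mathbf B(L)$.*

**(2.2)** Let $T$ be the total space of $L^6$, with tautological section $t$. We identify $B$ with $\{t=0\}$ and write $T_U$ for the part of $T$ over $U\subset B$. Consider the Weierstrass model
$$\tilde p:\mathcal W\to T,\qquad y^2=x^3+fx+g+t,$$
and put $\mathcal G=R^1\tilde p_*A$. By proper base change, $\mathcal G|_B=\mathcal H_A$.

Solving for $t$ identifies the complement of the zero section of $\mathcal W$ with the total space of $L^2\oplus L^3$. In particular $\mathcal W$ is smooth, of dimension $d+2$.

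**Lemma 2.3.**

(2.3.1) *For every open $U\subset B$ and every $i$, $H^i(T_U,\mathcal G)=0$.*

(2.3.2) *If $A$ is a field, the Verdier dual of $\mathcal G$ is $\mathcal G'[2d+2]$ for a constructible sheaf $\mathcal G'$.*

*Proof.* (2.3.1) Let $\mathcal W_U=\tilde p^{-1}(T_U)$. The complement of its zero section is a vector bundle over $U$, so the Gysin sequence reads
$$H^{k-2}(T_U,A)\to H^k(\mathcal W_U,A)\to H^k(U,A).$$
The last map is split by pullback. Thus the two outer summands of Lemma 1.3 exhaust $H^k(\mathcal W_U,A)$.

(2.3.2) Since $\mathcal W$ is smooth and $\tilde p$ is proper, the dual of $R\tilde p_*A$ is $R\tilde p_*A[2d+4]$. By Lemma 1.3,
$$A[2d+2]\oplus(\mathbb D\mathcal G)[1]\oplus A[2d+4]\;\cong\;A[2d+4]\oplus\mathcal G[2d+3]\oplus A[2d+2].$$
Now compare the dimensions of the stalks in each degree. ∎

**(2.4)** Let $s=(s_0,\dots,s_N)$ be sections of $L^{6m}$. Let $U\subset B$ be a dense Zariski open set on which they have no common zero and define a semismall morphism to $\mathbb P^N$. Put
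$$\varphi:T_U\to\mathbb P=\mathbb P^{N+1},\qquad \varphi=[s_0:\dots:s_N:t^m].$$
Write $[z':z_{N+1}]$ for the coordinates of $\mathbb P$, and let $\Pi$ be the hyperplane $z_{N+1}=0$. The fiber of $\varphi$ over $[z':z_{N+1}]$ is finite over the fiber of $U\to\mathbb P^N$ over $[z']$. Hence $\varphi$ is semismall.

**Lemma 2.5.** $H^i\bigl(\Pi,(R\varphi_*\mathcal G)|_\Pi\bigr)=0$ *for $i<d$.*

*Proof.* By (2.3.1), $R\varphi_*\mathcal G$ has no cohomology on $\mathbb P$. It therefore suffices to prove
$$H^i_c(\mathbb P\setminus\Pi,R\varphi_*\mathcal G)=0\quad\text{for } i\le d. \tag{2.5.1}$$

Suppose first that $A$ is a field. By (2.3.2) this group is dual to $H^{2d+2-i}(\mathbb P\setminus\Pi,R\varphi_!\mathcal G')$. The sheaf $R^q\varphi_!\mathcal G'$ vanishes at points whose fiber has dimension less than $q/2$. Since $\varphi$ is semismall, its support has dimension at most $d+1-q$. By (1.5.1), $R\varphi_!\mathcal G'$ has no cohomology on the affine space $\mathbb P\setminus\Pi$ in degrees above $d+1$. This gives (2.5.1).

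The case $A=\mathbb Z/n$ follows by induction on the prime factors of $n$. For $A=\mathbb Z$ the groups in (2.5.1) are finitely generated. By the case $A=\mathbb Z/\ell$ they are divisible by every prime $\ell$, so they vanish. ∎

**Proposition 2.6.** *In the situation of (2.4) there are a constructible complex $\mathcal K$ on $B$ and a morphism $v:\mathcal H_A\to\mathcal K$ such that $v$ is an isomorphism over $U$ and $H^i(B,\mathcal K)=0$ for $i<d$.*

*Proof.* Let $\bar T\subset T\times\mathbb P$ be the closure of the graph of $\varphi$, with projections $q_1,q_2$ and open immersion $\jmath:T_U\to\bar T$. Fix a Hermitian metric on $L$. On $\bar T$ we have
$$|t|^m\,\|z'\|=|z_{N+1}|\,\|s\|,$$
and $\|s\|$ is bounded because $B$ is compact. Hence $q_2$ is proper over a neighborhood of $\Pi$, and $t=0$ on $\bar B=q_2^{-1}(\Pi)$. So $q_1$ restricts to a proper morphism $\bar B\to B$, which is a homeomorphism over $U$. Put
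$$\mathcal K=Rq_{1*}\Bigl(\bigl(R\jmath_*(\mathcal G|_{T_U})\bigr)\big|_{\bar B}\Bigr).$$
The adjunction $q_1^*\mathcal G\to R\jmath_*(\mathcal G|_{T_U})$ gives $v$, which is an isomorphism over $U$. By proper base change for $q_2$, the group $H^i(B,\mathcal K)$ is the one in Lemma 2.5. ∎

*Proof of Theorem 2.1.* The restriction $H^i(B,\mathcal H_A)\to H^i(U,\mathcal H_A)$ factors through $H^i(B,\mathcal K)$. Taking $U=B$ gives (2.1.1). Taking $U=B\setminus\mathbf B_+(L)$, with $s$ a basis of the system in (1.4), gives (2.1.2).

(2.1.3) Keep the second choice of $s$ and $U$, and put
$$\Omega_\varepsilon=\{\,|t|^m<\varepsilon\|s\|\,\}\subset T .$$
This open set contains $B\setminus\mathbf B(L)$. By (1.5.2), a class $\alpha\in H^1(B,\mathcal H_A)$ extends to a neighborhood of $B$ in $T$. Hence it gives a class $\tilde\alpha\in H^1(\Omega_\varepsilon,\mathcal G)$ for small $\varepsilon$.

The sets $\Omega_\varepsilon\cap T_U$ are the preimages under $\varphi$ of a basis of neighborhoods of $\Pi$. By Lemma 2.5 and (1.5.2), after decreasing $\varepsilon$ the class $\tilde\alpha$ vanishes on $\Omega_\varepsilon\cap T_U$.

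By Lemma 1.3, regard $\tilde\alpha$ as a class of degree two on the manifold $\tilde p^{-1}(\Omega_\varepsilon)$. By (1.5.3) it is the class of a divisor lying over $B\setminus U$. The fibers of $\tilde p$ are integral, so this divisor is pulled back from $\Omega_\varepsilon$. Thus $\tilde\alpha$ lies in both summands $H^1(\Omega_\varepsilon,\mathcal G)$ and $H^2(\Omega_\varepsilon,A)$, and is zero. ∎

## §3. Gluing: sections and torsors

**Proposition 3.1.** *Let $L$ be lef. Then $H^i_{\text{ét}}(B,\mathcal J)$ is torsion free for $i<d$. It vanishes for $i=0$ if $d\ge2$, and for $i=1$ if $d\ge3$.*

*Proof.* The first statement follows from (1.2.2) and (2.1.1).

Kawamata–Viehweg vanishing gives $H^i(B,L^{-1})=0$ for $i<d$. By (1.2.1) and (2.1.1), the analytic group $H^i(B,\mathcal J)$ vanishes for $i\le d-2$. This settles $i=0$.

For $i=1$, use an étale $\mathcal J$-torsor to twist $W$. The result is a proper algebraic space over $B$ that contains the torsor as an open subspace. If $d\ge3$ the torsor has a holomorphic section. This section is algebraic, by GAGA for proper algebraic spaces [Ar, §7]. ∎

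**Definition 3.2.** Let $\iota$ be the inclusion of the generic point of $B$. The *sheaf of components* of $W$ is the étale sheaf $\Phi=\iota_*E/\mathcal J$.

The stalk of $\Phi$ at $b$ is $E(K_b)/W^{\rm sm}(\mathcal O_b)$, where $\mathcal O_b$ is the strictly henselian local ring and $K_b$ is its fraction field. At a point of codimension one where $W$ is minimal, this is Néron's group of components.

If $W$ is nonsingular along the fiber over $b$, the closure of a local rational section is a Cartier divisor. It then defines a section of $\operatorname{Pic}^0_{W/B}$, so the stalk is zero.

The Tate–Shafarevich group consists of the torsors under $E$ that have a point over every $K_b$. It is a torsion group, equal to $H^1_{\text{ét}}(B,\iota_*E)$ [DG, §1].

**Theorem 3.3.** *Let $W\to B$ be any Weierstrass model with $L$ lef.*

(3.3.1) *If $d=2$, then $E(K)$ embeds in $H^0_{\text{ét}}(B,\Phi)$ with torsion free quotient.*

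(3.3.2) *If $d\ge3$, then $E(K)\cong H^0_{\text{ét}}(B,\Phi)$ and $\operatorname{Sha}_B(E)\cong H^1_{\text{ét}}(B,\Phi)_{\rm tors}$.*

*Proof.* Apply Proposition 3.1 to the exact sequence of étale cohomology groups
$$H^0(\mathcal J)\to E(K)\to H^0(\Phi)\to H^1(\mathcal J)\to\operatorname{Sha}_B(E)\to H^1(\Phi)\to H^2(\mathcal J).$$
For $d\ge3$ the last group is torsion free, so the torsion group $\operatorname{Sha}_B(E)$ maps onto the torsion of $H^1(\Phi)$. ∎

**Remark.** The theorem applies to the minimal model over $\mathbb P^d$ of every elliptic curve over $\mathbb C(x_1,\dots,x_d)$ that is not defined over $\mathbb C$. Over an arbitrary $B$, every elliptic curve has a model with $L$ ample, possibly not minimal.

The next statement needs much less positivity.

**Corollary 3.4.** *Let $\pi:Y\to B$ be flat and projective, with smooth general fiber and with every fiber an integral curve of arithmetic genus one. If $L=(R^1\pi_*\mathcal O_Y)^{-1}$ has Iitaka dimension at least $2$, then $\pi$ has a rational section.*

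*Proof.* Étale locally $Y$ has a section through its smooth locus and is a Weierstrass model. So $\operatorname{Pic}^0_{Y/B}=W^{\rm sm}$ for a Weierstrass model $W$ with fundamental line bundle $L$, and the smooth locus of $\pi$ is a $\mathcal J$-torsor. Its class is killed by the degree $n$ of a polarization. It therefore lifts to some $\alpha\in H^1(B,\mathcal H_{\mathbb Z/n})$.

Let $S\subset B$ be a general complete intersection surface of very ample divisors. Then $L|_S$ is big, and its stable base locus lies in $Z\subset\Sigma$. By (2.1.3), $\alpha$ vanishes on $S\setminus\Sigma$.

The map $\pi_1(S\setminus\Sigma)\to\pi_1(B\setminus\Sigma)$ is onto, so $\alpha$ vanishes on $B\setminus\Sigma$. By the comparison theorem the torsor is algebraically trivial there. ∎

The bound is sharp. A general surface of bidegree $(2,3)$ in $\mathbb P^1\times\mathbb P^2$ has integral fibers over $\mathbb P^1$ and no section. Multiplying both the surface and its base by any smooth projective variety gives counterexamples with Iitaka dimension $1$.

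## §4. Equidimensional models: divisors and weightings

**Hypothesis 4.0.** In this section $\pi:X\to B$ is an equidimensional, hence flat, morphism of smooth projective varieties. Its general fiber is a smooth curve of genus one. There is no multiple fiber, that is, every fiber contains a point at which $\pi$ is smooth. We do not assume that $\pi$ has a section or is relatively minimal.

We let $W$ be the minimal Weierstrass model of the Jacobian of the generic fiber, and $L$ its fundamental line bundle.

**Lemma 4.1.** *$W$ has canonical singularities, and*
$$\pi_*\omega_{X/B}\cong L,\qquad R^1\pi_*\mathcal O_X\cong L^{-1},\qquad R^1\pi_*A\cong\mathcal H_A .$$

*Proof.* Over a small étale neighborhood $V$ the morphism $\pi$ has a section, so $X_V$ is birational to $W_V$.

By minimality, $W$ has canonical singularities over the complement of a subset of codimension two in $B$. A generator of $\omega_{W_V}$ therefore gives a form on $X_V$ that is regular outside the preimage of this subset. The preimage has codimension two by flatness. So the form is regular on $X_V$, and hence on every resolution of $W_V$. Thus $W$ is canonical, and in particular has rational singularities. This gives the first two isomorphisms over $V$.

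Takayama [Ta] proves that a resolution of a normal analytic space with log terminal singularities induces an isomorphism of fundamental groups. Applied to small contractible neighborhoods, this gives $R^1\rho_*A=0$ for both maps $\rho$ from a common resolution to $X_V$ and to $W_V$. The third isomorphism over $V$ follows.

Two choices of local section differ by a translation, which acts trivially on the cohomology of a smooth fiber. So the local isomorphisms agree on a dense open set. They then agree everywhere, using (1.2) for the third one. ∎

**Definition 4.2.** The group of *weightings* with values in $A$ is
$$\operatorname{Wt}(A)=H^0(B,R^2\pi_*A).$$

The stalk $H^2(X_b,A)$ is the group of functions on the set of irreducible components of $X_b$. So a weighting is a function $w$ on the components of all fibers, subject to one rule. Whenever a component $C$ of a nearby fiber specializes to a cycle $\sum m_iC_i$ of $X_b$,
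$$w(C)=\sum m_i\,w(C_i).$$
By constructibility this is a finite system of linear equations.

A class in $H^2(X,A)$ defines a weighting by restriction to the fibers. The *degree* of a weighting is its value on a smooth fiber.

If $\sigma\subset X$ is the closure of a rational section, we put $r(\alpha)=\pi_*([\sigma]\cup\alpha)$. This is a left inverse of $\pi^*$, compatible with Hodge structures and with restriction to open subsets of $B$.

**Theorem 4.3.** *Let $L$ be lef.*

(4.3.1) *If $d\ge2$, the components of the fibers generate the kernel of $H_2(X,\mathbb Z)\to H_2(B,\mathbb Z)$.*

(4.3.2) *If $d\ge3$, there is an exact sequence*
$$0\to H^2(B,A)\to H^2(X,A)\to\operatorname{Wt}(A)\to H^3(B,A).$$
*The last map is killed by the degree of any multisection.*

(4.3.3) *If $d\ge3$, and either $\pi$ has a rational section or $\operatorname{Br}(B)=0$, then*
$$\operatorname{Pic}X/\pi^*\operatorname{Pic}B\cong\operatorname{Wt}(\mathbb Z).$$

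*Proof.* By Lemma 4.1 and (2.1.1), the Leray spectral sequence of $\pi$ has $E_2^{i,1}=0$ for $i<d$.

(4.3.1) Since $E_2^{1,1}=0$, a class with zero weighting is a pullback. So every homomorphism $H_2(X,\mathbb Z)\to\mathbb Z/n$ that kills the components of the fibers also kills $\ker\pi_*$. Finitely generated abelian groups are residually finite, and the statement follows.

(4.3.2) Now $E_2^{2,1}=0$ as well. This gives the sequence, whose last map is $d_3$. The image of $d_3$ lies in $\ker\pi^*$, which is killed by the degree of a multisection by the projection formula.

(4.3.3) The vanishing of $H^0(L^{-1})$ and $H^1(L^{-1})$ gives $H^i(X,\mathcal O_X)=H^i(B,\mathcal O_B)$ for $i=1,2$. In particular $\operatorname{Pic}^0X=\pi^*\operatorname{Pic}^0B$.

A line bundle with zero weighting has first Chern class $\pi^*\beta$, where $\beta$ is necessarily of type $(1,1)$. Hence it is a pullback. This proves injectivity.

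If $\operatorname{Br}(B)=0$, then $H^3(B,\mathbb Z)$ is torsion free and $H^2(B,\mathcal O_B)=0$. So every weighting comes from $H^2(X,\mathbb Z)$, and every class in that group is algebraic.

If there is a rational section, every weighting again comes from some $\alpha\in H^2(X,\mathbb Z)$. Replace $\alpha$ by $\alpha-\pi^*r(\alpha)$. It then lies in $\ker r$, a Hodge structure with no part of type $(0,2)$, so it is algebraic. ∎

**Corollary 4.4.** *Let $L$ be lef, $d\ge3$ and $\operatorname{Br}(B)=0$. The least degree of a multisection of $\pi$ is the least positive degree of an integral weighting. In particular it is at most $2$ if every fiber is reduced and has at most two components.*

*Proof.* The first statement follows from (4.3.3) and Riemann–Roch on the generic fiber. For the second, give weight $2$ to each irreducible fiber and weight $1$ to each component of a reducible one. ∎

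**Example 4.5.** Let $X\subset\mathbb P^2\times\mathbb P^d$ be the total space of a general $d$-dimensional linear system of plane cubics, with $d=2$ or $3$. Here $L=\mathcal O(1)$. The group $\operatorname{Pic}X/\pi^*\operatorname{Pic}B$ is infinite cyclic, generated by a class of degree $3$ (compare [DG, 1.18]).

For $d=2$ there are $21$ reducible fibers, each a line plus a conic. No equation relates one to another, so $\operatorname{Wt}(\mathbb Z)$ has rank $22$. Thus (4.3.3) and Corollary 4.4 fail for threefolds.

For $d=3$ the reducible fibers move in an irreducible family, along which the conic breaks into two lines. This forces $w(\text{conic})=2\,w(\text{line})$. So $\operatorname{Wt}(\mathbb Z)=\mathbb Z$, with a generator of degree $3$.

The construction of an equidimensional model often requires blowing up the base ([G, 4.6]), after which $L$ need not be nef. The next theorem covers this situation when $L$ remains big.

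**Theorem 4.6.** *Let $L$ be big, and assume that $\pi$ has a rational section.*

(4.6.1) *Let $d\ge2$. A class in $H^2(X,A)$ with zero weighting is the sum of a pullback and a combination of prime divisors lying over $\mathbf B(L)$. Moreover, $\operatorname{Pic}X/\pi^*\operatorname{Pic}B\to\operatorname{Wt}(\mathbb Z)$ is injective.*

(4.6.2) *Let $d\ge3$. For every $w\in\operatorname{Wt}(\mathbb Z)$ there is a divisor $D$ on $X$ such that $D\cdot C=w(C)$ for every component $C$ of a fiber over $B\setminus\mathbf B_+(L)$.*

*Proof.* (4.6.1) Let $\alpha$ have zero weighting. We may assume $r(\alpha)=0$. By (2.1.3) and the Leray spectral sequence, $\alpha$ is a pullback over $B\setminus\mathbf B(L)$. Since $r(\alpha)=0$, it vanishes there. The first statement now follows from (1.5.3).

Take $A=\mathbb Z$. The vertical divisor so obtained has degree zero on all components of fibers. By Zariski's lemma and flatness it is the pullback of a $\mathbb Q$-divisor. That divisor is integral because no fiber is multiple. So a line bundle with zero weighting has a first Chern class that is a pullback. As $H^0(L^{-1})=0$, we conclude as in (4.3.3).

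(4.6.2) Put $U=B\setminus\mathbf B_+(L)$ and $X_U=\pi^{-1}(U)$. We first lift $w$ canonically to $H^2(X_U,\mathbb Z)$, and then show that the lift is algebraic.

Let $\mathcal C$ be the cone of $\mathbb Z\to R\pi_*\mathbb Z$. We identify $H^2(U,\mathcal C)$ with $\ker r\subset H^2(X_U,\mathbb Z)$.

Choose a common resolution of $W$ and $X$. Pullback from $W$, followed by the Gysin map to $X$, defines a morphism $Rp_*\mathbb Z\to R\pi_*\mathbb Z$. On $R^1$ it is the isomorphism of Lemma 4.1. By Lemma 1.3 we obtain a triangle
$$\mathcal H_{\mathbb Z}[-1]\xrightarrow{\,u\,}\mathcal C\to\mathcal R,\qquad\mathcal R=R^2\pi_*\mathbb Z[-2].$$

Let $v:\mathcal H_{\mathbb Z}\to\mathcal K$ be as in Proposition 2.6. Let $\mathcal C'$ be the cone of
$$(u,-v):\mathcal H_{\mathbb Z}[-1]\to\mathcal C\oplus\mathcal K[-1].$$
Then $\mathcal C\to\mathcal C'$ is an isomorphism over $U$, and there is a triangle
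$$\mathcal K[-1]\to\mathcal C'\to\mathcal R .$$
Since $d\ge3$, we have $H^1(B,\mathcal K)=H^2(B,\mathcal K)=0$. Thus we get a homomorphism
$$\lambda:\operatorname{Wt}(\mathbb Z)=H^2(B,\mathcal R)\cong H^2(B,\mathcal C')\to H^2(U,\mathcal C)\subset H^2(X_U,\mathbb Z),$$
and $\lambda(w)$ has weighting $w|_U$.

The map $\lambda$ does not depend on the choice of cones. Indeed $\operatorname{Hom}(\mathcal H_{\mathbb Z},\mathcal R)=0$, so the morphism $\mathcal C'\to\mathcal R$ is determined by its composite with $\mathcal C\oplus\mathcal K[-1]\to\mathcal C'$.

All these complexes and morphisms are obtained from constant sheaves on algebraic varieties by direct and inverse images, duality and cones. With rational coefficients they therefore lift to the derived category of mixed Hodge modules [Sa]. Hence $\lambda\otimes\mathbb Q$ is a morphism of mixed Hodge structures.

Its source embeds in a finite product of groups $H^2(X_b,\mathbb Q)$, so it is pure of type $(1,1)$. Consequently $\lambda(w)$ is rationally a class of type $(1,1)$ in the weight two part of $H^2(X_U,\mathbb Q)$. That part is the image of $H^2(X,\mathbb Q)$.

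The image of $\lambda(w)$ in $H^3(X,X_U;\mathbb Z)$ is thus torsion, and so it is zero by (1.5.3). Hence $\lambda(w)$ is the restriction of some $\alpha\in H^2(X,\mathbb Z)$. The kernel of restriction is spanned by divisor classes, so $\alpha$ is of type $(1,1)$. By the Lefschetz theorem on $(1,1)$-classes, $\alpha$ is the class of a divisor $D$. ∎

**Remark 4.7.** If $K_X$ is trivial, then $L=\omega_B^{-1}$. So (4.3.3) applies to every Calabi–Yau fourfold as in 4.0 over a Fano threefold, since Fano threefolds have trivial Brauer group. Theorem 4.6 applies whenever there is a rational section and $-K_B$ is big.

In F-theory, components of fibers correspond to charged states, and their splittings in codimension three correspond to Yukawa couplings [We]. In that language, (4.3.3) says that every assignment of charges conserved by all the splittings comes from a gauge symmetry.

## §5. A last remark on threefolds

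The base locus cannot be omitted from (2.1.3). For $d=2$ its contribution can be found exactly.

Let $L$ be big and $A=\mathbb Z/n$. Let $D\in|L^{12}|$ be the divisor of a general linear combination of $f^3$ and $g^2$. When $W$ is minimal, $D/12$ represents the boundary $\boldsymbol\Lambda$ of [G, 1.8].

Call a connected component of $\operatorname{Supp}D$ a *cluster* if its intersection form is negative definite, that is, if it can be contracted analytically. For a closed algebraic set $Y\subset Z$ put
$$\Gamma(Y)=\varinjlim_{V\supset Y}H^0(V\setminus Y,\mathcal H_A).$$

**Theorem 5.1.** *If $d=2$ and $L$ is big, then*
$$H^1(B,\mathcal H_A)\cong\bigoplus_{Y\text{ a cluster}}\Gamma(Y).$$
*In particular this group vanishes if $L$ is nef and big.*

*Proof.* Write $\mathbf B=\mathbf B(L)$. It lies in $Z$, so $\mathcal H_A$ vanishes on it. By Mayer–Vietoris, (1.5.2) and (2.1.3), there is an exact sequence
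$$H^0(B\setminus\mathbf B,\mathcal H_A)\to\bigoplus_Y\Gamma(Y)\to H^1(B,\mathcal H_A)\to0, \tag{5.1.1}$$
where $Y$ runs over the connected components of $\mathbf B$.

The curves in $\mathbf B$ are orthogonal to the positive part of the Zariski decomposition of $L$ [ELMNP, 1.11]. They therefore span a negative definite lattice. On the other hand, a cluster belongs to the negative part of $D$. Since $\mathbf B\subset\operatorname{Supp}D$, every cluster is a connected component of $\mathbf B$.

We claim that a component $Y$ with $\Gamma(Y)\neq0$ is a cluster. Choose an element of prime order $\ell$. It is a section $(x,y)$ of $W^{\rm sm}$ over $V\setminus Y$, of order exactly $\ell$ at every point. Put
$$h=y,\ \ k=3\quad(\ell\text{ odd}),\qquad\qquad h=3x^2+f,\ \ k=4\quad(\ell=2).$$
Then $h$ is a section of $L^k$ with no zero on $V\setminus Y$. Indeed, a smooth point with $y=0$ has order two, and a point with $y=3x^2+f=0$ is singular.

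The coordinate $x$ is a root of a division polynomial, which is weighted homogeneous in $x,f,g$ and has constant leading coefficient. Hence
$$|h|\le c\,\max\bigl(|f|^{1/4},|g|^{1/6}\bigr)^k$$
for a constant $c$. So $h$ extends to $V$ and vanishes exactly on $Y$. In particular $Y$ is a curve.

Write $D/12=F+M$, where $F$ is the part supported on $Y$. By the inequality, $G=\operatorname{div}(h)/k-F$ is effective and supported on $Y$. For each component $C$ of $Y$ we have $G\cdot C=M\cdot C\ge0$. Thus $G^2\ge0$, and negative definiteness gives $G=0$. Then $M\cdot C=0$ for all $C$, so $M$ is disjoint from $Y$. This proves the claim.

It remains to show that the first group in (5.1.1) is zero. A nonzero element would vanish nowhere, by (1.2). Then $Z=\mathbf B$, and by the claim $Z$ is a union of clusters.

The remaining part $D'$ of $D$ is then disjoint from $Z$, and hence from a second general divisor of the same kind. So every component $C$ of $D'$ satisfies $C\cdot D'=C\cdot D=0$. Thus $D'$ is the positive part of $D$ and $D'^2=0$, which contradicts the bigness of $L$.

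Finally, a cluster satisfies $L\cdot F=F^2<0$. So there is none if $L$ is nef. ∎

For example, let $L=\omega_B^{-1}$. A smooth rational curve of self-intersection $-3$, $-4$, $-6$ or $-8$, carrying fibers of type $IV$, $I_0^*$, $IV^*$ or $III^*$ respectively, is a cluster. If $6$ divides $n$, its group is that of the monodromy invariants, namely $\mathbb Z/3$, $(\mathbb Z/2)^2$, $\mathbb Z/3$ or $\mathbb Z/2$. These are among the exceptional configurations observed in [MT, §6].

## References

[Ar] M. Artin, *Algebraization of formal moduli II*, Ann. of Math. 91 (1970).

[Bo] M. V. Bondarko, *A 'fat hyperplane section' weak Lefschetz (in arbitrary characteristic) and Barth-type theorems*, arXiv:1203.2595.

[CF] A. Cattaneo, J. Fullwood, *On a Lefschetz-type phenomenon for elliptic Calabi–Yaus*, arXiv:1901.10146.

[CL] J. I. Cogolludo-Agustín, A. Libgober, *Mordell–Weil groups of elliptic threefolds and the Alexander module of plane curves*, J. Reine Angew. Math. 697 (2014).

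[dCM] M. de Cataldo, L. Migliorini, *The hard Lefschetz theorem and the topology of semismall maps*, Ann. Sci. École Norm. Sup. 35 (2002).

[Di] A. Dimca, *Sheaves in Topology*, Springer, 2004.

[DG] I. Dolgachev, M. Gross, *Elliptic three-folds I: Ogg–Shafarevich theory*, J. Algebraic Geom. 3 (1994).

[ELMNP] L. Ein, R. Lazarsfeld, M. Mustaţă, M. Nakamaye, M. Popa, *Asymptotic invariants of base loci*, Ann. Inst. Fourier 56 (2006).

[G] A. Grassi, *Log contractions and equidimensional models of elliptic threefolds*, arXiv:alg-geom/9305003.

[GM] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

[HK] K. Hulek, R. Kloosterman, *Calculating the Mordell–Weil rank of elliptic threefolds and the cohomology of singular hypersurfaces*, Ann. Inst. Fourier 61 (2011).

[Mi] R. Miranda, *Smooth models for elliptic threefolds*, in The Birational Geometry of Degenerations, Birkhäuser, 1983.

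[MT] D. R. Morrison, W. Taylor, *Charge completeness and the massless charge lattice in F-theory models of supergravity*, arXiv:2108.02309.

[N] N. Nakayama, *On Weierstrass models*, in Algebraic Geometry and Commutative Algebra II, Kinokuniya, 1988.

[Sa] M. Saito, *Mixed Hodge modules*, Publ. Res. Inst. Math. Sci. 26 (1990).

[Sz] M. Szydlo, *Flat regular models of elliptic schemes*, Ph.D. thesis, Harvard University, 1999.

[Ta] S. Takayama, *Local simple connectedness of resolutions of log-terminal singularities*, Internat. J. Math. 14 (2003).

[We] T. Weigand, *TASI lectures on F-theory*, arXiv:1806.01854.
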